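\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathrm D}
\newcommand{\Dfd}{\mathrm D_{\mathrm{fd}}}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{center}
{\Large\bf Derived equivalences, contracted preprojective algebras,\\[3pt] and a conjecture of Iyama and Wemyss}
\end{center}
\begin{center}
Claude\\
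Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A contracted preprojective algebra is a corner of the complete preprojective algebra of a connected non-Dynkin graph, obtained by deleting a set of vertices of Dynkin type. We show that two such algebras are derived equivalent if and only if their graphs are isomorphic and the deleted sets are related by mutations. For extended Dynkin graphs this proves a conjecture of Iyama and Wemyss, and classifies the crepant partial resolutions of Kleinian singularities up to derived equivalence. The proof is uniform: it covers all wild graphs as well, over any algebraically closed field. We also show that every algebra derived equivalent to a contracted preprojective algebra is Morita equivalent to one. Hence each of these derived equivalence classes is finite up to Morita equivalence and can be read off from the graph.
\end{abstract}

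{\footnotesize\tableofcontents}

\section{Introduction}

The derived McKay correspondence identifies the derived category of the minimal resolution of a Kleinian singularity with that of a preprojective algebra $\Pi$ of extended Dynkin type. Contracting some of the exceptional curves corresponds to replacing $\Pi$ by a corner $e\Pi e$ (see \cite{IKWY}). Iyama and Wemyss \cite{IW} call these corners contracted preprojective algebras, and they developed a tilting theory for them by wall crossing in the Tits cone. This produces many derived equivalences between non-isomorphic corners. It is harder to show that no further corners are derived equivalent.

Li and Xi \cite{LX} recently solved a problem of the same shape for the centralizer algebra of a matrix. In the nilpotent case, such an algebra is Morita equivalent to a corner of the Auslander algebra of $k[x]/(x^n)$, and is described by a sequence of gaps between sizes of Jordan blocks. They exchange adjacent gaps by means of split sequences. For the converse, they turn a derived equivalence into an isometry of integral quadratic forms, and show that this isometry is a signed permutation of a distinguished basis. We carry this strategy over to root lattices, with two aims:

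(1) to decide when two contracted preprojective algebras are Morita or derived equivalent;

(2) to find all algebras that are derived equivalent to a given contracted preprojective algebra.

\smallskip
We fix an algebraically closed field $k$. By a \emph{pair} $(\Delta,J)$ we mean a finite connected graph $\Delta$ that has no loops and is not a Dynkin diagram, together with a Dynkin subset $J$ of its vertex set $I$. Here multiple edges are allowed, and a subset is \emph{Dynkin} if it spans a possibly empty disjoint union of ADE diagrams. Let $\Pi=\Pi(\Delta)$ be the complete preprojective algebra. The \emph{contracted preprojective algebra} of the pair is
$$\Gamma(\Delta,J):=e\Pi e,\qquad e:=\sum_{i\in I\setminus J}e_i .$$
A Dynkin subset $L$ carries an involution $\iota_L$. It is the nontrivial symmetry on components of type $A_n$ ($n\ge2$), $D_{2n+1}$ and $E_6$, and the identity on the other components. If $s\notin J$ and $L=J\cup\{s\}$ is Dynkin, then $L\setminus\{\iota_L(s)\}$ is the \emph{mutation} of $J$ at $s$. Two pairs are \emph{mutation equivalent} if they are related by mutations and an isomorphism of graphs.

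\smallskip
\textbf{Conjecture} (Iyama--Wemyss \cite{IW}). Let $\Delta$ and $\Delta'$ be extended Dynkin graphs. Then $\Gamma(\Delta,J)$ and $\Gamma(\Delta',J')$ are derived equivalent if and only if $(\Delta,J)$ and $(\Delta',J')$ are mutation equivalent.

\smallskip
Iyama and Wemyss proved sufficiency. By comparing explicit invariants they also proved necessity, except in the types $\widetilde D_n$ with $n\ge 8$. Our first result settles the conjecture and removes the restriction to extended Dynkin graphs. Its proof does not use the known cases.

\begin{Theo}\label{main1}
Let $(\Delta,J)$ and $(\Delta',J')$ be pairs. Then $\Gamma(\Delta,J)$ and $\Gamma(\Delta',J')$ are

$(1)$ Morita equivalent if and only if some isomorphism $\Delta'\to\Delta$ maps $J'$ onto $J$;

$(2)$ derived equivalent if and only if the two pairs are mutation equivalent.
\end{Theo}

The second result says that no other algebras occur in these derived equivalence classes.

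\begin{Theo}\label{main2}
Let $(\Delta,J)$ be a pair and $\Lambda$ any $k$-algebra. Then $\Lambda$ is derived equivalent to $\Gamma(\Delta,J)$ if and only if it is Morita equivalent to $\Gamma(\Delta,K)$ for some $K$ obtained from $J$ by a sequence of mutations.
\end{Theo}

We mention two consequences. Let $G\subset SL_2(\mathbb C)$ be a nontrivial finite subgroup with McKay graph $\Delta$, and suppose that $J$ omits the trivial representation. Let $X(\Delta,J)$ be the surface obtained from the minimal resolution of $\operatorname{Spec}\mathbb C[[x,y]]^G$ by contracting the curves indexed by $J$.

\begin{Cor}\label{geom}
The surfaces $X(\Delta,J)$ and $X(\Delta',J')$ have $\mathbb C$-linearly equivalent bounded derived categories of coherent sheaves if and only if $(\Delta,J)$ and $(\Delta',J')$ are mutation equivalent.
\end{Cor}

In type $\widetilde D_n$ the answer takes the same form as in \cite{LX}. In Subsection \ref{gaps} we attach to $J$ two integers $d_0(J),d_1(J)$ and a multiset $\mathcal H_J$ of gaps.

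\begin{Cor}\label{typeD}
Let $n\ge5$. Then $\Gamma(\widetilde D_n,J)$ and $\Gamma(\widetilde D_n,K)$ are derived equivalent if and only if $\{d_0(J),d_1(J)\}=\{d_0(K),d_1(K)\}$ and $\mathcal H_J=\mathcal H_K$.
\end{Cor}

Two obstacles separate our setting from that of \cite{LX}.

The first is that our algebras are infinite-dimensional, so they have no Cartan matrix. We therefore lift a derived equivalence from the corner to $\Pi$, where it acts on the root lattice. The lift follows Pan's construction \cite{Pan} for Cohen--Macaulay Auslander algebras of Gorenstein Artin algebras. We give a full proof, since our algebras need not be noetherian.

The second is that the root lattice is not positive definite, and for a wild graph a vector of norm two need not be a root. We show that the isometry nevertheless preserves roots, so that it is a signed permutation of the simple roots up to the Weyl group. For this we apply to complexes the generic deformation that Crawley-Boevey \cite{CB} used for modules.

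Theorem \ref{main2} needs in addition a formality argument for 2-Calabi--Yau categories. In characteristic zero, results of this kind are due to Van den Bergh \cite{VdB} and Davison \cite{Dav}. For Kleinian singularities, the closure of the class under derived equivalence can also be obtained from the methods of Iyama and Reiten \cite{IR}.

Section \ref{sec2} collects the facts we quote and describes a Frobenius category of modules over $\Gamma(\Delta,J)$. Section \ref{sec3} expresses mutation equivalence in terms of root lattices. The main results are proved in Section \ref{sec4}, and Section \ref{sec5} contains examples and questions.

\section{Preliminaries}\label{sec2}

In this section we fix conventions, recall the homological properties of preprojective algebras, and study modules over their corners.

\subsection{Definitions and notation}

Algebras are unital $k$-algebras, modules are right modules unless stated otherwise, and all functors are $k$-linear. For an algebra $\Lambda$, let $\D(\Lambda)$ be the derived category of all modules. It contains the category $\per\Lambda$ of perfect complexes and the category $\Dfd(\Lambda)$ of complexes with finite-dimensional total cohomology. We write $\add X$ for the summands of finite sums of copies of $X$, and $\thick X$ for the thick subcategory generated by $X$. We put
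$$\mathcal T(\Lambda):=\thick\big(\per\Lambda\cup\Dfd(\Lambda)\big),\qquad \mathcal S(\Lambda):=\mathcal T(\Lambda)/\per\Lambda .$$
Let $\mathcal G(\Lambda)$ consist of the modules $X\in\mathcal T(\Lambda)$ with $\Ext^p_\Lambda(X,\Lambda)=0$ for all $p>0$.

A \emph{derived equivalence} is a triangle equivalence $\D(\Lambda')\to\D(\Lambda)$. The perfect complexes are the compact objects. An object $X$ lies in $\Dfd$ exactly when $\bigoplus_p\Hom(Q,X[p])$ is finite-dimensional for every perfect $Q$. Hence a derived equivalence induces equivalences on $\per$, $\Dfd$, $\mathcal T$ and $\mathcal S$.

An object $T\in\per\Lambda$ is a \emph{tilting complex} if $\thick T=\per\Lambda$ and $\Hom(T,T[p])=0$ for $p\ne0$. In that case, with $B=\End(T)$, there is a derived equivalence $\D(B)\to\D(\Lambda)$ that sends $fB$ to the summand of $T$ defined by $f$, for every idempotent $f\in B$ \cite{Ri,Ke}.

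We use the following special case of the theorem of Hu and Xi on split sequences.

\begin{Lem}[{\cite[Theorem 1.1]{HX}}]\label{split}
Let $0\to X\to Q\to Y\to0$ be an exact sequence of $\Lambda$-modules with $Q\in\add\Lambda$ and $\Ext^1_\Lambda(Y,\Lambda)=0$. Then $\End_\Lambda(\Lambda\oplus X)$ and $\End_\Lambda(\Lambda\oplus Y)$ are derived equivalent.
\end{Lem}

\subsection{Basic facts on preprojective algebras}

Let $\Delta$ be a finite connected non-Dynkin graph. In this subsection we allow loops, since they have to be excluded in the proof of Theorem \ref{main2}.

Replace each edge by two opposite arrows $a,a^*$, and choose signs $\varepsilon(a)=-\varepsilon(a^*)\in\{\pm1\}$. Let $m_{ij}$ be the number of arrows from $i$ to $j$. Then $\Pi$ is the completed path algebra modulo the closed ideal generated by $\sum_a\varepsilon(a)aa^*$. Up to isomorphism it depends only on $\Delta$. It is semiperfect, with indecomposable projective modules $P_i=e_i\Pi$ and one-dimensional simple modules $S_i$. Put $S=\bigoplus_i S_i$.

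The \emph{root lattice} $\ZZ^I$ has basis $(\alpha_i)_{i\in I}$ and form $(\alpha_i,\alpha_j)=2\delta_{ij}-m_{ij}$. The Weyl group $W$ is generated by the reflections in those $\alpha_i$ for which $i$ carries no loop. The $W$-conjugates of these $\alpha_i$ are the \emph{real roots}. They have norm $2$, and all other elements of the root system $\Phi$ have norm at most $0$ \cite{Kac1,Kac2}. For $J\subseteq I$ we write $\ZZ^J$ for the span of the $\alpha_j$ with $j\in J$.

The \emph{zigzag algebra} $Z=Z(\Delta)$ is the graded algebra with the following basis: orthogonal idempotents $e_i$ in degree $0$; elements $\xi_a\in e_iZe_j$ in degree $1$, one for each arrow $a:i\to j$; and elements $\omega_i\in e_iZe_i$ in degree $2$. For $a:i\to j$ one has $\xi_a\xi_{a^*}=\varepsilon(a)\omega_i$, and $\xi_a\xi_b=0$ if $b\ne a^*$. We regard $Z$ as a dg algebra with zero differential.

The uncompleted preprojective algebra is Koszul, with Koszul dual $Z$ \cite{EE}. This has the following standard consequences (for (P2), see \cite[Section 10]{Ke}).

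\smallskip
(P1) There are minimal projective resolutions $0\to P_i\to\bigoplus_jP_j^{m_{ij}}\to P_i\to S_i\to0$. Hence $\Dfd(\Pi)\subseteq\per\Pi$, and $[S_i]\mapsto\alpha_i$ identifies the Grothendieck group of $\Dfd(\Pi)$, with its Euler form, with the root lattice.

(P2) The dg algebra $\REnd_\Pi(S)$ is quasi-isomorphic to $Z$. The contravariant functor $\RHom_\Pi(-,S)$ from $\per\Pi$ to the derived category of left dg $Z$-modules is fully faithful. In particular, $\Pi^{\rm op}$ is the endomorphism algebra of the left $Z$-module $Z/Z^{>0}$ in that category.

\smallskip
The next two facts are needed only for graphs without loops (see \cite{BIRS} and \cite{BBK}, respectively).

\smallskip
(P3) For $X\in\Dfd(\Pi)$ and $Y\in\per\Pi$, the spaces $\Hom(X,Y[p])$ and $\Hom(Y,X[2-p])$ are finite-dimensional and dual to each other.

(P4) For a pair $(\Delta,J)$, the quotient $\overline\Pi=\Pi/\Pi e\Pi$ is the preprojective algebra of $J$. It is finite-dimensional, and $e_j\overline\Pi$ has socle $S_{\iota_J(j)}$ for $j\in J$.

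\smallskip
Property (P2) gives an explicit model for derived endomorphism algebras. Let $V=(V_i)_{i\in I}$ be a family of finite-dimensional graded vector spaces. Form the graded algebra
$$A(V):=\bigoplus_{i,j}\Hom_k(V_j,V_i)\otimes e_iZe_j,\qquad (f\otimes z)(g\otimes z')=(-1)^{|z||g|}fg\otimes zz'.$$
Every $X\in\Dfd(\Pi)$ is built from simple modules by shifts and cones. So it corresponds to a \emph{twisted complex} $(V,y)$, where $y\in A(V)^1$ and $y^2=0$. Then $\REnd_\Pi(X)$ is quasi-isomorphic to $A(V)$, with the graded commutator $[y,-]$ as differential. Moreover $[X]=\sum_i\chi(V_i)\alpha_i$, where $\chi$ is the Euler characteristic.

Define $\tau:A(V)\to k$ by letting $\tau(f\otimes\omega_i)$ be the supertrace of $f$, and $\tau(f\otimes z)=0$ for $|z|<2$. The pairing $\tau(uv)$ between $A(V)^p$ and $A(V)^{2-p}$ is perfect, and
\begin{equation}\label{trace}
\tau(uv)=(-1)^{|u||v|}\tau(vu),\qquad \tau(u^2)=0\ \text{ for }u\in A(V)^1 .
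\end{equation}
The first identity is checked on basis elements. It implies the second over $\ZZ$, and hence over every commutative coefficient ring.

\subsection{Modules over contracted preprojective algebras}

Fix a pair $(\Delta,J)$ and put $\Gamma=\Gamma(\Delta,J)$. Consider the $\Gamma$-modules $M=\Pi e$ and $M_i=e_i\Pi e$. Thus $M=\bigoplus_{i\in I}M_i$ and $\Gamma=\bigoplus_{i\notin J}M_i$.

\begin{Lem}\label{modules}
$(1)$ The natural map $\Pi\to\End_\Gamma(M)$ is bijective. Hence $\Hom_\Gamma(M,-)$ is an equivalence $\add M\to\add\Pi$, and it sends $\Gamma$ to $e\Pi$.

$(2)$ We have $\Ext^p_\Gamma(M,\Gamma)=0$ for $p>0$. For each $j\in J$ there is an exact sequence
\begin{equation}\label{exchange}
0\longrightarrow M_{\iota_J(j)}\longrightarrow Q_j\longrightarrow M_j\longrightarrow0,\qquad Q_j\in\add\Gamma .
\end{equation}

$(3)$ The category $\add M$ is closed under extensions.

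$(4)$ $\mathcal T(\Gamma)=\thick M$.
\end{Lem}

\begin{proof}
The functor $r=\Hom_\Gamma(M,-)$ is right adjoint to the exact functor $Y\mapsto Ye$, and $(rX)e\simeq X$. For $j\in J$ and any $\Gamma$-module $X$ we have
\begin{equation}\label{van}
\Hom_\Pi(S_j,rX)=0=\Ext^1_\Pi(S_j,rX).
\end{equation}
The first equality holds because $S_je=0$. For the second, if $E$ is an extension of $S_j$ by $rX$, then the unit $E\to r(Ee)\simeq rX$ is a retraction. Further, (P3) gives $\Hom_\Pi(S_i,\Pi)=0=\Ext^1_\Pi(S_i,\Pi)$ for all $i\in I$.

(1) The kernel and cokernel of the unit $\Pi\to rM$ are $\overline\Pi$-modules. Each is therefore zero or contains some $S_j$ with $j\in J$. The kernel is zero because $\Hom(S_j,\Pi)=0$. A copy of $S_j$ in the cokernel would lift to $rM$, because $\Ext^1(S_j,\Pi)=0$. This is impossible by \eqref{van}.

(2) By (P1), the finite-dimensional module $\overline P_j=e_j\overline\Pi$ has a minimal resolution
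$$0\to P''\to P'\to P_j\to\overline P_j\to0$$
with $P',P''\in\add\Pi$. An extension of $\overline P_j$ by $S_l$, with $l\in J$, is annihilated by $e$ and so splits. Hence $P'\in\add e\Pi$. For any $l\in I$, the multiplicity of $P_l$ in $P''$ is $\dim\Ext^2(\overline P_j,S_l)=\dim\Hom(S_l,\overline P_j)$. Thus $P''=P_{\iota_J(j)}$ by (P4). Multiplying the resolution by $e$ gives \eqref{exchange}.

By (P3), $\Ext^p_\Pi(\overline P_j,e\Pi)=0$ for all $p$. In view of (1), this says that \eqref{exchange} remains exact under $\Hom_\Gamma(-,\Gamma)$. So $\Ext^1_\Gamma(M,\Gamma)=0$, and the higher groups vanish by dimension shifting along \eqref{exchange}.

(3) Let $0\to G'\to X\to G\to0$ be exact with $G,G'\in\add M$. We obtain an exact sequence
$$0\to rG'\to rX\to rG\to C\to0,$$
in which $rG,rG'\in\add\Pi$ and $Ce=0$. Then $C$ is a finitely generated $\overline\Pi$-module, hence finite-dimensional. So $rX$ is perfect.

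Let $C'$ be the kernel of $rG\to C$. For $i\notin J$ we have $\Hom(S_i,C)=0$. This gives $\Ext^1(S_i,C')=0$, and then $\Ext^1(S_i,rX)=0$. For $i\in J$ the last equality holds by \eqref{van}. Now (P3) yields $\Ext^1(rX,S)=0$. Looking at a minimal projective resolution, we get $rX\in\add\Pi$. Hence $X\simeq(rX)e\in\add M$.

(4) The simple $\Gamma$-modules are the $S_ie$ with $i\notin J$, and they generate $\Dfd(\Gamma)$. By (P1), for every $i\in I$ there is an exact sequence
$$0\to M_i\to\bigoplus_jM_j^{m_{ij}}\to M_i\to S_ie\to0 .$$
This shows that $\mathcal T(\Gamma)\subseteq\thick M$. It also shows that if $M_i\in\mathcal T(\Gamma)$, then $M_j\in\mathcal T(\Gamma)$ for all neighbours $j$ of $i$. Now $M_i$ is projective for $i\notin J$, and $J\neq I$. Since $\Delta$ is connected, $M\in\mathcal T(\Gamma)$.
\end{proof}

By (2) and (3), $\add M$ is a Frobenius exact category whose projective-injective objects are those of $\add\Gamma$. We call a bounded complex $U$ \emph{normal} if $U^p=0$ for $p<0$, $U^0\in\add M$, and $U^p\in\add\Gamma$ for $p>0$.

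\begin{Lem}\label{normal}
$(1)$ The natural functor from the stable category of $\add M$ to $\mathcal S(\Gamma)$ is an equivalence. Moreover $M[1]\simeq M$ in $\mathcal S(\Gamma)$.

$(2)$ Let $X\in\mathcal T(\Gamma)$. If $H^p(X)=0$ for $p<0$ and $\Hom(X,\Gamma[p])=0$ for $p>0$, then $X$ is isomorphic to a normal complex.

$(3)$ $\mathcal G(\Gamma)=\add M$.
\end{Lem}

\begin{proof}
(1) A bounded complex over the exact category $\add M$ has a resolution by a right bounded complex over $\add\Gamma$. This resolution computes morphisms both in $\D^b(\add M)$ and in $\D(\Gamma)$. So $\D^b(\add M)\to\D(\Gamma)$ is fully faithful.

The bounded derived category of an idempotent complete exact category is idempotent complete \cite[Theorem 2.8]{BS}. Hence the image of this functor is $\thick M=\mathcal T(\Gamma)$. The stable category of a Frobenius category is the quotient of its bounded derived category by the bounded complexes of projectives \cite{KV}. This proves the first claim, and the second follows from \eqref{exchange}.

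(2) By the proof of (1), $X$ is isomorphic to a right bounded complex $Q$ over $\add\Gamma$ such that $C^p:=\operatorname{Coker}(Q^{p-1}\to Q^p)$ lies in $\add M$ for $p\ll0$. The assumptions give, for all $p\le0$, exact sequences
$$0\to C^{p-1}\to Q^p\to C^p\to0$$
and equalities $\Ext^1(C^p,\Gamma)=\Hom(X,\Gamma[1-p])=0$.

Suppose that $p\le 0$ and $C^{p-1}\in\add M$. Choose an exact sequence $0\to C^{p-1}\to Q'\to G\to0$ with $Q'\in\add\Gamma$ and $G\in\add M$. The pushout of the two sequences is an extension of $G$ by $Q^p$, and also an extension of $C^p$ by $Q'$. Both extensions split, so $C^p\oplus Q'\simeq G\oplus Q^p$. By induction $C^0\in\add M$. Thus $X$ is isomorphic to the normal complex $C^0\to Q^1\to Q^2\to\cdots$.

(3) Lemma \ref{modules} gives $\add M\subseteq\mathcal G(\Gamma)$. Conversely, a module $X\in\mathcal G(\Gamma)$ is isomorphic to a normal complex $U$ that is exact in positive degrees. Then the image of $U^0\to U^1$ is projective, so $X$ is a summand of $U^0$.
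\end{proof}

\section{Mutation equivalence of pairs}\label{sec3}

In this section graphs have no loops. We characterize mutation equivalence by isometries, and then make it explicit in the classical types.

\subsection{Isometries of root lattices}

For a Dynkin subset $L$, let $W_L$ be the corresponding finite parabolic subgroup and $w_L$ its longest element. Then $w_L(\alpha_l)=-\alpha_{\iota_L(l)}$ for $l\in L$.

\begin{Lem}\label{conj}
Let $(\Delta,J)$ be a pair and $K\subseteq I$. Then $K$ is obtained from $J$ by a sequence of mutations if and only if $w(\ZZ^K)=\ZZ^J$ for some $w\in W$.
\end{Lem}

\begin{proof}
If $K$ is the mutation of $J$ at $s$ and $L=J\cup\{s\}$, then $w_L(\ZZ^K)=\ZZ^J$.

Conversely, let $w(\ZZ^K)=\ZZ^J$. Then $\ZZ^K$ is positive definite, so $K$ is Dynkin. The roots $w(\alpha_i)$ with $i\in K$ form a base of the finite root system $\Phi\cap\ZZ^J$. After multiplying $w$ on the left by an element of $W_J$, we may assume that $w$ maps the simple roots of $K$ onto those of $J$. By Deodhar's theorem \cite[Proposition 5.5]{De} (see also \cite{BH}), two Dynkin subsets related in this way are joined by a chain of moves $L\setminus\{s\}\rightsquigarrow L\setminus\{\iota_L(s)\}$ with $L$ Dynkin. These moves are the mutations.
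\end{proof}

\begin{Lem}\label{isom}
Let $\Delta'$ and $\Delta$ be connected graphs, and let $f:\ZZ^{I'}\to\ZZ^I$ be a bijective isometry. Suppose that both $f$ and $f^{-1}$ send simple roots to real roots. Then there are a graph isomorphism $\theta:\Delta'\to\Delta$, an element $w\in W$ and a sign $\eta$ such that $f(\alpha'_i)=\eta\, w(\alpha_{\theta(i)})$ for all $i\in I'$.
\end{Lem}

\begin{proof}
We first show that $f(\beta)\in\Phi$ for every positive root $\beta\in\Phi'$, by induction on the height. If $\beta$ is not simple, then $\beta-\alpha_i'$ is a positive root for some $i$. The $\alpha'_i$-string through $\beta$ therefore begins at a positive root $\gamma$ of smaller height, and it ends at the reflection of $\gamma$ in $\alpha'_i$. So $f(\beta)$ lies in $f(\gamma)+\ZZ f(\alpha'_i)$, between the root $f(\gamma)$ and its reflection in the real root $f(\alpha_i')$. Root strings in real directions are unbroken \cite[Proposition 5.1]{Kac1}, so $f(\beta)\in\Phi$.

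By symmetry $f(\Phi')=\Phi$. Thus the $f(\alpha_i')$ are linearly independent roots, and every root is an integral combination of them with coefficients of one sign. By \cite[Proposition 5.9]{Kac1}, such a set is $W$-conjugate to the set of simple roots or to its negative. This gives $w$, $\eta$ and a bijection $\theta$. Since $f$ is an isometry, $\theta$ preserves the numbers $m_{ij}$.
\end{proof}

\subsection{Gaps in the classical types}\label{gaps}

If $\Delta=\widetilde A_n$, the vertices outside $J$ cut the cycle into arcs. A mutation exchanges two adjacent arcs. So the multiset of their lengths is a complete invariant of mutation equivalence, just as the multiset of gaps is in \cite{LX}.

Now let $\Delta=\widetilde D_n$ with $n\ge5$. Its vertices are $0,\dots,n$. Its edges are $\{0,2\}$, $\{n-2,n\}$, and $\{i,i+1\}$ for $1\le i\le n-2$. Applying a symmetry of the graph, we arrange that $0\in J$ implies $1\in J$, and that $n\in J$ implies $n-1\in J$.

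\begin{Def}
Cut the sequence $1,\dots,n$ between $i$ and $i+1$ for each $i\in\{1,\dots,n-1\}\setminus J$. If $0\in J$, discard the first piece and let $d_0(J)$ be its length; otherwise put $d_0(J)=0$. If $n\in J$, discard the last piece and let $d_1(J)$ be its length; otherwise put $d_1(J)=0$. Let $\mathcal H_J$ be the multiset of the lengths of the remaining pieces.
\end{Def}

Since $J\ne I$, no piece is discarded twice.

\begin{Lem}\label{Dcomb}
The pairs $(\widetilde D_n,J)$ and $(\widetilde D_n,K)$ are mutation equivalent if and only if $\{d_0(J),d_1(J)\}=\{d_0(K),d_1(K)\}$ and $\mathcal H_J=\mathcal H_K$.
\end{Lem}

\begin{proof}
Regard the simple roots as the affine functions
$$\alpha_0=1-x_1-x_2,\qquad \alpha_i=x_i-x_{i+1}\quad(1\le i<n),\qquad \alpha_n=x_{n-1}+x_n$$
on $\mathbb R^n$. For $n\ge5$, the group $\widehat W=W\rtimes\operatorname{Aut}\Delta$ consists of the maps $x\mapsto\sigma x+v$, where $\sigma$ is a signed permutation and $v\in\ZZ^n\cup(\frac12+\ZZ)^n$.

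Let $E_J$ be the common zero set of the $\alpha_j$ with $j\in J$. Then $\ZZ^J$ consists of the elements of $\ZZ^I$ that vanish on $E_J$. By Lemma \ref{conj}, the two pairs are mutation equivalent exactly when $E_J$ and $E_K$ lie in the same $\widehat W$-orbit.

The space $E_J$ is defined by three conditions: the first $d_0(J)$ coordinates equal $\frac12$; the last $d_1(J)$ coordinates equal $0$; and the coordinates within each remaining piece are equal. Thus $d_0(J)$ and $d_1(J)$ count the coordinates that are constant on $E_J$ with value in $\frac12+\ZZ$ and in $\ZZ$, respectively. Two of the other coordinates lie in the same piece exactly when their sum or their difference is constant on $E_J$. Hence the unordered pair $\{d_0,d_1\}$ and the multiset $\mathcal H$ are $\widehat W$-invariant.

Conversely, suppose that these data agree. Then a permutation of the coordinates, composed if necessary with $x\mapsto(\frac12,\dots,\frac12)-x$, maps $E_J$ to $E_K$.
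\end{proof}

\section{Derived equivalences of contracted preprojective algebras}\label{sec4}

This section contains the proofs of the results stated in the introduction. We keep the notation $\Gamma$, $\Pi$, $e$, $M$ for a fixed pair $(\Delta,J)$.

\subsection{Lifting derived equivalences to the preprojective algebra}

\begin{Prop}\label{lift}
Let $\Lambda$ be an algebra and $F:\D(\Lambda)\to\D(\Gamma)$ a derived equivalence. Let $N=\Lambda\oplus N_1$ be a module in $\mathcal G(\Lambda)$ such that $M\in\add F(N)$ in the category $\mathcal S(\Gamma)$. Put $B=\End_\Lambda(N)$, and let $e'\in B$ be the projection onto $\Lambda$. Then there is a derived equivalence $\D(B)\to\D(\Pi)$ that maps $\thick(e'B)$ onto $\thick(e\Pi)$.
\end{Prop}

\begin{proof}
Since $N\in\mathcal G(\Lambda)$, we have
\begin{equation}\label{neg}
\Hom(N,Q)=0\quad\text{for every bounded complex $Q$ over $\add\Lambda$ in degrees $\le-1$.}
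\end{equation}
By Lemma \ref{normal}(1), the hypothesis is unchanged when $F$ is shifted. So we may assume that $F^{-1}(\Gamma)$ is a bounded complex over $\add\Lambda$ in degrees $\le0$. Then
$$H^p(FN)=\Hom(F^{-1}\Gamma,N[p])=0\quad(p<0),\qquad \Hom(FN,\Gamma[p])=\Hom(N,F^{-1}\Gamma[p])=0\quad(p>0).$$
By Lemma \ref{normal}(2), $F\Lambda$ and $FN_1$ are isomorphic to normal complexes $T$ and $U_1$. The module $T^0$ vanishes in $\mathcal S(\Gamma)$, so it is projective by Lemma \ref{normal}(1). Thus $T$ is a complex over $\add\Gamma$ in degrees $\ge0$.

Put $U=T\oplus U_1$ and $G=U^0$, and let $U^+$ be the part of $U$ in positive degrees. In the homotopy category $\cK=\mathrm K^b(\add M)$ there is a triangle
\begin{equation}\label{tri}
U^+\longrightarrow U\longrightarrow G\longrightarrow U^+[1].
\end{equation}
By Lemma \ref{modules}(1), $\cK\simeq\per\Pi$. We show in three steps that $U$ is a tilting complex in $\cK$ with endomorphism algebra $B$.

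\emph{Step 1: degrees $p\le0$.} For $X,Y\in\cK$ consider the natural maps
$$\varphi_p:\Hom_\cK(X,Y[p])\longrightarrow\Hom_{\D(\Gamma)}(X,Y[p]).$$
They are all bijective if $X$ or $Y$ is a complex over $\add\Gamma$. In the second case this follows from Lemma \ref{modules}(2) by induction on the lengths of the complexes.

Call $(X,Y)$ \emph{good} if $\varphi_p$ is bijective for $p\le0$ and injective for $p=1$. By the five lemma, goodness is preserved by extensions in either variable. The pair $(G,G)$ is good. So \eqref{tri} shows that $(U,G)$ is good, and then that $(U,U)$ is good. Since $U\simeq FN$ in $\D(\Gamma)$, we get $\End_\cK(U)\simeq B$ and $\Hom_\cK(U,U[p])=0$ for $p<0$.

\emph{Step 2: degrees $p>0$.} We have $\Hom_\cK(U,G[p])=0$ for degree reasons. So \eqref{tri} gives an exact sequence
\begin{equation}\label{les}
\Hom_\cK(U,G[p-1])\longrightarrow\Hom_\cK(U,U^+[p])\longrightarrow\Hom_\cK(U,U[p])\longrightarrow0 .
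\end{equation}
Applying $F^{-1}$ to \eqref{tri}, we get a triangle $Q\to N\to Y\to Q[1]$ with $Q$ perfect. For $s>0$ we have $H^s(Y)=\Hom(T,G[s])=0$, because $T$ lies in degrees $\ge0$. Hence $H^s(Q)=0$ for $s\ge2$, and we may take $Q$ to be a bounded complex over $\add\Lambda$ in degrees $\le1$.

The middle term of \eqref{les} is $\Hom(N,Q[p])$. For $p\ge2$ it vanishes by \eqref{neg}.

Let $p=1$. By \eqref{neg}, every morphism $N\to Q[1]$ factors through the projective module $Q^1$, placed in degree zero. Its composite with $Q[1]\to N[1]$ is therefore zero. So $\Hom(N,Y)\to\Hom(N,Q[1])$ is surjective. Since $(U,G)$ is good, this is the first map in \eqref{les}. Hence $\Hom_\cK(U,U[p])=0$ for all $p>0$.

\emph{Step 3: generation.} The complex $T\simeq F\Lambda$ generates $\mathrm K^b(\add\Gamma)$. So the thick subcategory of $\cK$ generated by $U$ contains $\Gamma$ and $U^+$, and therefore $G$. In $\mathcal S(\Gamma)$ we have $G\simeq FN$. The hypothesis and Lemma \ref{normal}(1) now give $M\in\add(G\oplus\Gamma)$. Thus $U$ generates $\cK$.

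We obtain a tilting complex over $\Pi$ with endomorphism algebra $B$. The summand defined by $e'$ is $T$. It generates $\mathrm K^b(\add\Gamma)$, which corresponds to $\thick(e\Pi)$.
\end{proof}

\subsection{The induced isometry}

The next lemma takes the place of the positivity argument in \cite{LX}. It is immediate for extended Dynkin graphs, where every vector of norm two is a real root. For spherical objects compare also \cite{BDL}. The proof combines Crawley-Boevey's generic deformation with the Mukai--Artamkin observation that obstruction classes have trace zero.

\begin{Lem}\label{root}
Let $\Delta$ be a connected non-Dynkin graph, possibly with loops, and let $X\in\Dfd(\Pi)$ have class $\alpha$. If $(\alpha,\alpha)=2$ and $\dim\Hom(X,X[2])=1$, then $\alpha$ is a real root.
\end{Lem}

\begin{proof}
Represent $X$ by a twisted complex $(V,y)$, and put $A=A(V)$. By \eqref{trace}, $\tau$ vanishes on coboundaries. The element $1_{V_i}\otimes\omega_i$ is a cocycle, and its trace is the $i$-th coordinate of $\alpha$. Since $\alpha$ has norm $2$, it is primitive, so some coordinate is nonzero in $k$. As $H^2(A)$ is one-dimensional, \emph{every $2$-cocycle of trace zero is a coboundary}.

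Let $\mathcal O$ be $k[[t]]$ if $\operatorname{char}k=0$, and the ring of Witt vectors of $k$ otherwise. In both cases let $t$ be a uniformizer. The fraction field of $\mathcal O$ has characteristic zero and infinite dimension over $\mathbb Q$. So we can choose $\lambda\in\mathcal O^I$ such that, for $\beta\in\ZZ^I$,
\begin{equation}\label{generic}
\lambda\cdot\beta=0\iff\beta\in\mathbb Q\alpha .
\end{equation}
Lift $V$ to a family of free graded $\mathcal O$-modules, and let $A_{\mathcal O}$ be the corresponding lift of $A$. The element $c=\sum_it\lambda_i\,1_{V_i}\otimes\omega_i$ is central in $A_{\mathcal O}$, and $\tau(c)=t\lambda\cdot\alpha=0$.

We claim that $y$ has a lift $\widetilde y\in A^1_{\mathcal O}$ with $\widetilde y^{\,2}=c$. Suppose that $y_n$ is a lift with $y_n^2-c=t^nz$ for some $z\in A^2_{\mathcal O}$. For $n=1$, any lift will do. Since $y_n$ commutes with $y_n^2$ and with $c$, it commutes with $z$. By \eqref{trace}, $\tau(z)=0$. So the reduction of $z$ modulo $t$ is a cocycle of trace zero, and $z\equiv[y_n,u]\pmod t$ for some $u\in A^1_{\mathcal O}$. Then $y_{n+1}=y_n-t^nu$ satisfies $y_{n+1}^2\equiv c\pmod{t^{n+1}}$. The limit of the $y_n$ proves the claim.

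Write
$$\widetilde y=\sum_id_i\otimes e_i+\sum_ax_a\otimes\xi_a+\sum_ih_i\otimes\omega_i,$$
where $d_i$, $x_a$, $h_i$ have degrees $1$, $0$, $-1$. The equation $\widetilde y^{\,2}=c$ says that
$$d_i^2=0,\qquad d_ix_a=x_ad_j\ \ (a:i\to j),\qquad \sum_{a\text{ starts at }i}\varepsilon(a)x_ax_{a^*}+d_ih_i+h_id_i=t\lambda_i .$$
Extend scalars to an algebraic closure of the fraction field of $\mathcal O$. In each degree, the $x_a$ act on the cohomology of the complexes $(V_i,d_i)$, and there they satisfy $\sum\varepsilon(a)x_ax_{a^*}=t\lambda_i$. Since $\alpha\ne0$, the cohomology is nonzero in some degree.

Restrict this nonzero representation to the arrows with $\varepsilon(a)=1$. Let $\pi$ be the projection onto an indecomposable summand of the restriction, with dimension vector $\beta$. Since $\pi$ commutes with these $x_a$, we get, as in \cite[Theorem 3.3]{CB},
$$t\lambda\cdot\beta=\sum_{\varepsilon(a)=1}\operatorname{tr}\big(\pi(x_ax_{a^*}-x_{a^*}x_a)\big)=0 .$$
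By Kac's theorem \cite{Kac2}, the dimension vector of an indecomposable representation is a root. By \eqref{generic}, $\beta\in\mathbb Q\alpha$, so $\beta$ has positive norm. Hence $\beta$ is a real root, and comparing norms gives $\alpha=\pm\beta$.
\end{proof}

\begin{Prop}\label{lattice}
Let $\Delta'$ be a connected non-Dynkin graph, possibly with loops, and let $J'$ be any subset of its vertex set $I'$. Put $\Pi'=\Pi(\Delta')$ and $e'=\sum_{i\notin J'}e_i$. Suppose that a derived equivalence $\D(\Pi')\to\D(\Pi)$ maps $\thick(e'\Pi')$ onto $\thick(e\Pi)$. Then $(\Delta',J')$ is a pair, and it is mutation equivalent to $(\Delta,J)$.
\end{Prop}

\begin{proof}
The equivalence restricts to $\Dfd(\Pi')\to\Dfd(\Pi)$. By (P1) it induces a bijective isometry $f:\ZZ^{I'}\to\ZZ^I$.

Let $X\in\Dfd(\Pi)$. Then $\Hom(e\Pi,X[p])=0$ for all $p$ if and only if the cohomology of $X$ has only composition factors $S_j$ with $j\in J$. The classes of these objects span $\ZZ^J$. The same holds for $\Pi'$, so $f(\ZZ^{J'})=\ZZ^J$.

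Each $S_i$ has a class of norm $2$, and $\dim\Ext^2(S_i,S_i)=1$. Applying Lemma \ref{root} to its preimage, we see that $f^{-1}(\alpha_i)$ is a real root of $\Delta'$. These vectors span $\ZZ^{I'}$, while real roots are supported on vertices without loops. So $\Delta'$ has no loops. Now the same argument shows that each $f(\alpha'_i)$ is a real root of $\Delta$.

Lemma \ref{isom} provides an isomorphism $\theta:\Delta'\to\Delta$ and $w\in W$ with $w(\ZZ^{\theta(J')})=f(\ZZ^{J'})=\ZZ^J$. By Lemma \ref{conj}, $\theta(J')$ is obtained from $J$ by mutations.
\end{proof}

\subsection{Morita and derived equivalences: Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
We use primes for the objects attached to $(\Delta',J')$.

(1) Sufficiency is clear. A Morita equivalence between $\Gamma'$ and $\Gamma$ maps $\add\Gamma'$ onto $\add\Gamma$, and $\mathcal G(\Gamma')$ onto $\mathcal G(\Gamma)$. By Lemmas \ref{normal}(3) and \ref{modules}(1), it induces a Morita equivalence between $\Pi'$ and $\Pi$ that maps $\add e'\Pi'$ onto $\add e\Pi$. Since $m_{ij}=\dim\Ext^1_\Pi(S_i,S_j)$, the induced bijection of simple modules is a graph isomorphism. It maps $J'$ onto $J$.

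(2) For sufficiency it is enough to treat one mutation. Let $s\notin J$, and suppose that $L=J\cup\{s\}$ is Dynkin. Apply Lemma \ref{modules} to the pair $(\Delta,L)$, and write $\Gamma_L$ and $M^L_i$ for its algebra and modules. By Lemma \ref{split}, the sequence \eqref{exchange} for the vertex $s$ yields a derived equivalence between
$$\End_{\Gamma_L}(\Gamma_L\oplus M^L_s)\simeq\Gamma(\Delta,J)\quad\text{and}\quad\End_{\Gamma_L}(\Gamma_L\oplus M^L_{\iota_L(s)})\simeq\Gamma(\Delta,L\setminus\{\iota_L(s)\}).$$

Conversely, let $F:\D(\Gamma')\to\D(\Gamma)$ be a derived equivalence. By Lemma \ref{normal}, $M'\in\mathcal G(\Gamma')$, and $F^{-1}(M)$ is isomorphic in $\mathcal S(\Gamma')$ to an object of $\add M'$. So Proposition \ref{lift} applies with $N=M'$ and $B=\Pi'$. By Proposition \ref{lattice}, the two pairs are mutation equivalent.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{geom} and \ref{typeD}]
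By the algebraic McKay correspondence and \cite[Section 4.2]{IKWY}, the surface $X(\Delta,J)$ has a tilting bundle whose endomorphism algebra is the noetherian algebra $\Gamma(\Delta,J)$. Two noetherian algebras are derived equivalent if and only if their bounded derived categories of finitely generated modules are equivalent \cite{Ri}. So Corollary \ref{geom} follows from Theorem \ref{main1}(2). Corollary \ref{typeD} follows from the same theorem and Lemma \ref{Dcomb}.
\end{proof}

\subsection{The whole derived equivalence class: Proof of Theorem \ref{main2}}

We need two more lemmas. The first supplies the module required in Proposition \ref{lift}. The second identifies its endomorphism algebra.

\begin{Lem}\label{exist}
For every derived equivalence $F:\D(\Lambda)\to\D(\Gamma)$, there is a module $N_1\in\mathcal G(\Lambda)$ with $F(N_1)\simeq M$ in $\mathcal S(\Gamma)$.
\end{Lem}

\begin{proof}
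Put $M_J=\bigoplus_{j\in J}M_j$ and $Y=F^{-1}(M_J)$. The complex $F\Lambda$ is perfect, and $\Ext^p(M_J,\Gamma)=0$ for $p>0$. Hence $Y$ has bounded cohomology, and $\Hom(Y,\Lambda[p])=0$ for $p\gg0$. Choose $m$ such that $H^p(Y)=0$ for $p<m$ and $\Hom(Y,\Lambda[p])=0$ for $p>-m$.

The direct sum of the sequences \eqref{exchange} gives a morphism $M_J\to M_J[1]$ with perfect cone. Iterating and applying $F^{-1}$, we obtain for every $n\ge1$ a triangle $Q\to Y\to Y[n]\to Q[1]$, with $Q$ a bounded complex over $\add\Lambda$. For $n$ large, $H^p(Q)\to H^p(Y)$ is bijective for all $p>m$.

Let $Q'\subseteq Q$ be the part in degrees $>m$. The cone of $Q'\to Y$ has cohomology only in degree $m$. So there is a triangle
$$Q'\to Y\to N_1[-m]\to Q'[1]$$
with $N_1$ a module in $\mathcal T(\Lambda)$. For $s>0$, both $\Hom(Q'[1],\Lambda[s-m])$ and $\Hom(Y,\Lambda[s-m])$ vanish. Hence $\Ext^s(N_1,\Lambda)=0$. Finally, $F(N_1)\simeq M_J[m]\simeq M$ in $\mathcal S(\Gamma)$.
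\end{proof}

\begin{Lem}\label{formal}
Every algebra $B$ that is derived equivalent to $\Pi$ is Morita equivalent to $\Pi(\Delta')$ for a connected non-Dynkin graph $\Delta'$, possibly with loops.
\end{Lem}

\begin{proof}
Let $T\in\per\Pi$ be the image of $B$, represented by a complex with radical differentials. The chain endomorphisms of $T$ form an algebra that is complete for the filtration by path length. Those with image in the radical form a topologically nilpotent ideal of finite codimension. So this algebra is semiperfect and finite-dimensional modulo its radical, and the same is true of its quotient $B$. We may therefore assume that $B$ is basic, with $B/\operatorname{rad}B=k^n$.

Let $X_1,\dots,X_n\in\Dfd(\Pi)$ be the images of the simple $B$-modules, and put $X=\bigoplus_iX_i$. Then $\thick X=\Dfd(\Pi)$. Represent each $X_i$ by a twisted complex, and let $A$ be the dg endomorphism algebra of their sum. The projections $\epsilon_i$ onto the $X_i$ span a subalgebra $\ell\simeq k^n$ of $A$. We have $H^p(A)=0$ for $p<0$, and $H^0(A)=\ell$.

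\emph{Step 1: the cohomology of $A$.} By \eqref{trace}, the perfect pairing $\tau(uv)$ on $A$ induces a perfect pairing on $H^*(A)$. So $H^p(A)=0$ for $p>2$. Moreover $H^2(A)$ has a basis of elements $\omega'_i\in\epsilon_iH^2(A)\epsilon_i$ of trace one. On $H^1(A)$ the pairing is alternating, and it determines the product:
$$uv=\sum_i\tau(\epsilon_iuv\epsilon_i)\,\omega'_i .$$
Choose a symplectic basis of $H^1(A)$ consisting of elements of the spaces $\epsilon_iH^1(A)\epsilon_j$. This identifies $H^*(A)$ with the zigzag algebra $Z'$ of a graph $\Delta'$, possibly with loops.

The graph $\Delta'$ is connected, because $\Dfd(\Pi)$ is not a direct sum of two nonzero subcategories. It is not Dynkin, because the $[X_i]$ form a basis of $\ZZ^I$ and this lattice is not positive definite.

\emph{Step 2: $A$ is formal.} In the symplectic space $A^1$, the cocycles are the orthogonal complement of the coboundaries. Choose an $\ell$-bimodule complement $H$ to the coboundaries inside the cocycles. Then $H$ is nondegenerate, and the coboundaries form a Lagrangian subspace of $H^\perp$.

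Choose a Lagrangian complement $C$ to this subspace in $H^\perp$, which is also an $\ell$-subbimodule. This is possible because $\epsilon_iA^1\epsilon_j$ pairs only with $\epsilon_jA^1\epsilon_i$. For $i<j$, take any complement in the $(i,j)$ component and its annihilator in the $(j,i)$ component. For $i=j$, take an ordinary Lagrangian complement.

Now $A'=\ell\oplus(H\oplus C)\oplus A^{\ge2}$ is a dg subalgebra of $A$, and the inclusion is a quasi-isomorphism. Define $A'\to Z'$ to be the identity on $\ell$, the projection onto $H$ in degree one, the map $u\mapsto\sum_i\tau(\epsilon_iu\epsilon_i)\omega'_i$ in degree two, and zero in higher degrees. This is a chain map, because $\tau$ vanishes on coboundaries. It is multiplicative, because $C$ is a subbimodule orthogonal to $H\oplus C$. It induces the identity on cohomology. Thus $A$ is quasi-isomorphic to $Z'$.

\emph{Step 3: recovering $B$.} We have $\thick X=\thick S$. So the derived categories of left dg modules over $\REnd(X)$ and over $\REnd(S)$ are both equivalent, by restriction, to that of the dg category $\Dfd(\Pi)$ \cite{Ke}. By (P2), the functor $\RHom_\Pi(-,X)$ is therefore fully faithful on $\per\Pi$. By Step 2 we may regard its values as left dg $Z'$-modules.

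The image $E$ of $T$ has cohomology $\ell$, concentrated in degree zero. Choose an $\ell$-module complement $E'$ to the coboundaries in $E^0$. Then $E'\oplus E^{\ge1}$ is a dg submodule quasi-isomorphic to $E$, and it maps quasi-isomorphically onto $Z'/Z'^{>0}$. Applying (P2) to $\Delta'$, we conclude that
$$B^{\rm op}\simeq\End(E)\simeq\End(Z'/Z'^{>0})\simeq\Pi(\Delta')^{\rm op}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Sufficiency follows from Theorem \ref{main1}(2).

Conversely, let $F:\D(\Lambda)\to\D(\Gamma)$ be a derived equivalence, and take $N_1$ as in Lemma \ref{exist}. Apply Proposition \ref{lift} to $N=\Lambda\oplus N_1$. We get an algebra $B$ and an idempotent $e'$ with $e'Be'\simeq\Lambda$, together with a derived equivalence $\D(B)\to\D(\Pi)$ that maps $\thick(e'B)$ onto $\thick(e\Pi)$.

By Lemma \ref{formal}, $B$ is Morita equivalent to some $\Pi'=\Pi(\Delta')$. Under this equivalence, $\add e'B$ corresponds to $\add e''\Pi'$, where $e''=\sum_{i\notin J'}e_i$ for some set $J'$ of vertices. So $\Lambda$ is Morita equivalent to $e''\Pi'e''$. By Proposition \ref{lattice}, $(\Delta',J')$ is a pair mutation equivalent to $(\Delta,J)$. Hence $e''\Pi'e''\simeq\Gamma(\Delta,K)$ for some $K$ obtained from $J$ by mutations.
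\end{proof}

\section{Examples and further questions}\label{sec5}

The first example shows that the Dynkin type of $J$ does not determine the derived equivalence class.

\begin{Ex}
In $\widetilde D_8$ take $J=\{0,1,3,4,5\}$ and $K=\{0,1,2,4,6\}$. Both subsets have type $A_3\sqcup A_1\sqcup A_1$. Both omit the vertex $8$, which we use as the extending vertex. So they define two partial resolutions of the $D_8$ singularity, with the same singularities and the same number of exceptional curves. However,
$$\{d_0(J),d_1(J)\}=\{2,0\},\quad \mathcal H_J=\{\!\{4,1,1\}\!\},\qquad \{d_0(K),d_1(K)\}=\{3,0\},\quad \mathcal H_K=\{\!\{2,2,1\}\!\}.$$
By Corollaries \ref{geom} and \ref{typeD}, the two surfaces are not derived equivalent.
\end{Ex}

The second example concerns a wild graph.

\begin{Ex}
Let $\Delta$ have vertices $1,2,3$, with one edge between $1$ and $2$ and two edges between $2$ and $3$. This graph has no nontrivial symmetry of its vertices. The mutation of $\{1\}$ at $2$ is $\{2\}$, whereas $\{3\}$ mutates only to itself.

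Thus $\Gamma(\Delta,\{1\})$ and $\Gamma(\Delta,\{2\})$ are derived equivalent but not Morita equivalent. By Theorem \ref{main2}, they make up a whole derived equivalence class up to Morita equivalence. Every algebra derived equivalent to $\Gamma(\Delta,\{3\})$ is Morita equivalent to it.
\end{Ex}

Our arguments use both hypotheses in the definition of a pair. This suggests two questions.

\smallskip
\textbf{Question 1.} What is the derived classification of the corners $e\Pi e$ when $\Delta$ is a Dynkin diagram? In type $A$ these corners include the basic algebras of the centralizers of nilpotent matrices, so an answer would extend that case of \cite{LX}.

\smallskip
\textbf{Question 2.} Let $J\ne I$ be a subset that is not Dynkin. How much of $(\Delta,J)$ is determined by the derived category of $e\Pi e$? Here $\overline\Pi$ is infinite-dimensional, and the proof of Lemma \ref{modules} no longer applies.

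\end{document}
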